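\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\bB{\mathbf B}
\def\bX{\mathbf X}
\def\bx{\mathbf x}
\def\ball{\mathcal B}

\title{Smoothness and optimal bounds for the stationary density of a differential equation with multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary solutions of a dissipative equation driven by a multiplicative, possibly degenerate, fractional noise of Hurst index $H>1/4$. Under a uniform H\"ormander condition their law has a smooth density. If the diffusion fields alone satisfy this condition, the density lies between $c\exp(-C|y|^{\max(2,1+2H)})$ and $C\exp(-c|y|^{\min(2,1+2H)})$. Neither exponent can be improved, so the two--sided Gaussian bounds known for additive noise extend to general multiplicative noise only when $H=1/2$. The proofs rest on averaging Girsanov's formula over piecewise linear perturbations of the noise.
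\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H10, 60G22, 60L20, 60G10

\section{Introduction}

Fix $n,m\in\N$ and $H\in(1/4,1)$. Let $W$ be a two--sided Wiener process in $\R^m$ on a complete filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\P)$: its increments before time $t$ are $\mathcal F_t$--measurable, and those after $t$ are independent of $\mathcal F_t$. Denote by
\begin{equation}\label{mvn}
B_t=c_H\int_\R\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big]\,dW_u
\end{equation}
the associated fractional Brownian motion.\footnote{We set $x_+^a=x^a$ for $x>0$ and $x_+^a=0$ otherwise. The closed ball of centre $y$ and radius $r$ is $\ball(y,r)$. Positive constants $c,C$ may change from line to line.} Our subject is the equation in $\R^n$
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+\sum_{i=1}^m\sigma_i(Y_t)\,dB^i_t,
\end{equation}
understood in the sense of geometric rough paths. It is a Young equation for $H>1/2$ and a Stratonovich equation for $H=1/2$. We write $\sigma$ for the matrix with columns $\sigma_1,\dots,\sigma_m$.

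For $H\ne1/2$ the solutions are not Markov processes. Their ergodic theory was built by Hairer \cite{Ha05} for additive noise and extended to multiplicative noise in \cite{HO07,HP13,DPT19}. Less is known about the stationary law itself. Li, Panloup and Sieber \cite[questions $(\mathrm Q_1)$--$(\mathrm Q_3)$]{LPS23} asked whether it has a smooth density, whether this density has a Gaussian upper bound, and whether it is positive with a Gaussian lower bound. They gave affirmative answers when $\sigma$ is a constant invertible matrix, by means of a bridge representation which is confined to that case, and left multiplicative noise open. Here we answer the three questions for multiplicative noise, which may moreover be degenerate.

The coefficients will always be as follows.

\begin{Hypothesis}\label{h1}
The fields $b,\sigma_1,\dots,\sigma_m$ are smooth, $Db$ and $\sigma$ are bounded together with all their derivatives, and there are $K,\omega>0$ such that
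$$
\langle b(x),x\rangle\le K-\omega|x|^2,\quad x\in\R^n.
$$
\end{Hypothesis}

Put $\sigma_0=b$. For a word $I=i_1\dots i_l$ in the letters $0,\dots,m$, write $|I|=l$ and $\sigma_{[I]}=[\sigma_{i_1},[\sigma_{i_2},\dots[\sigma_{i_{l-1}},\sigma_{i_l}]\dots]]$. A finite set $\mathcal I$ of words is called {\em spanning} if
$$
\sum_{I\in\mathcal I}\langle\sigma_{[I]}(x),\eta\rangle^2\ge c|\eta|^2,\quad x,\eta\in\R^n.
$$
We shall use three non degeneracy conditions, of increasing strength.

\begin{Hypothesis}\label{h2}
There is a spanning set made of words which
\begin{enumerate}
\item[(a)] do not end with the letter $0$;
\item[(b)] do not contain the letter $0$;
\item[(c)] do not contain the letter $0$ and have length at least two.
\end{enumerate}
\end{Hypothesis}

\begin{Remark}\em
Condition (a) is the uniform parabolic H\"ormander condition. Condition (b) holds in particular in the elliptic case $\sigma\sigma^*\ge cI$. Condition (c) says that the commutators of the diffusion fields span by themselves; it excludes additive noise. The restriction $H>1/4$ is the range in which a multidimensional $B$ has a canonical rough path lift.
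\end{Remark}

We collect next the notions and the results on rough equations which will be needed; our reference is \cite{FV10}.

\begin{Definition}\label{dstat}
A {\em stationary solution} is a continuous adapted process $(Y_t)_{t\in\R}$ which solves \eqref{sde} on every bounded interval and whose law $\nu$ at time $t$ does not depend on $t$.
\end{Definition}

The solutions constructed in \cite{Ha05,HO07,HP13} are of this kind. The Appendix shows that one exists, on a suitable filtered space, for every $H>1/4$. Uniqueness plays no role below.

Fix $p\in(2,4)$ with $p>1/H$, and let $\|\bx\|_\Delta$ be the homogeneous $p$--variation norm of a rough path $\bx$ on an interval $\Delta$. Set
$$
q_-=\min(2,1+2H),\qquad q_+=\max(2,1+2H).
$$
Part (i) of the next proposition is in \cite[Chapter 15]{FV10}. Part (ii) is the tail estimate of Cass, Litterer and Lyons \cite{CLL13}, combined for $H<1/2$ with the embedding of the Cameron--Martin space in the paths of finite $(H+1/2)^{-1}$--variation \cite{FGGR16}.

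\begin{Proposition}\label{pgauss}
(i) As the mesh tends to zero, the lifts of the piecewise linear interpolations of $B$ converge in $p$--variation on bounded intervals, in every $L^r(\Omega)$, $r<\infty$, to a geometric rough path $\bB$. There is a random variable $\Lambda$ with moments of all orders such that $\|\bB\|_\Delta\le\Lambda|\Delta|^{1/p}$ for $\Delta\subset[0,1]$.

(ii) For $\eps>0$ let $\mathcal N_\eps[s,t]$ be the least number of intervals $\Delta$ with $\|\bB\|_\Delta\le\eps$ into which $[s,t]$ can be divided. Then $\E\exp(c\,\mathcal N_\eps[0,1]^{q_-})<\infty$ for some $c=c(\eps)>0$.
\end{Proposition}

A geometric rough path $\bx$ can be translated by an absolutely continuous path $h$, and the result $T_h\bx$ is continuous in $(\bx,h)$ \cite[Section 9.4]{FV10}. In equations we write $d\bx+dh$ for $dT_h\bx$.

\begin{Proposition}\label{pdet}
Let $V=(V_0,\dots,V_m)$ range over a bounded subset of $C_b^\infty$. Let $\bx$ be a geometric $p$--rough path with $\|\bx\|_{[s,t]}\le\eps\le1$, and let $\phi$ be the flow of $dy=V(y)d\bx$.

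(i) Let $g_1,\dots,g_d$ be absolutely continuous paths of length at most one, and let $\Psi(x,z)$ be the value at $t$ of the solution of
$$
dy=V(y)\Big(d\bx+\sum_jz_j\,dg_j\Big),\quad y_s=x.
$$
Define $\Psi^0$ in the same way, without the term $d\bx$. Then $\Psi$ is smooth, and for $\sum_j|z_j|\le M$ its partial derivatives in $(x,z)$ satisfy
\begin{equation}\label{smooth}
|\partial^\gamma\Psi|\le C\quad(|\gamma|\ge1),\qquad|\partial^\gamma(\Psi-\Psi^0)|\le C\eps\quad(|\gamma|\ge0),
\end{equation}
where $C$ depends on $|\gamma|$ and $M$ but not on $d$. With $y_r=\phi_{s,r}(x)$,
\begin{equation}\label{duhamel}
\partial_{z_j}\Psi(x,0)=\int_s^tD\phi_{r,t}(y_r)V(y_r)\,dg_j(r).
\end{equation}

(ii) If $\bx^I_{s,t}$ are the iterated integrals of $\bx$, with $\bx^\emptyset=1$, then for every $k\ge0$
\begin{equation}\label{taylor}
\Big|D\phi_{s,t}(x)^{-1}V_i(\phi_{s,t}(x))-\sum_{|I|\le k}V_{[Ii]}(x)\,\bx^I_{s,t}\Big|\le C_k\,\eps^{k+1}.
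\end{equation}
\end{Proposition}

Formula \eqref{duhamel} and the bounds on the derivatives in $x$ are in \cite[Chapter 11]{FV10}. The other bounds in \eqref{smooth} follow by writing $\bx$ as the dilation by $\eps$ of a path of norm at most one, and regarding $\eps$ and the $z_j$ as further coordinates of the initial point. A given derivative involves at most $|\gamma|$ of the $z_j$, and the remaining $z_jg_j$ can be merged into one path. Part (ii) is the Euler estimate of \cite[Chapter 10]{FV10} for the equation satisfied by $\phi$, $(D\phi)^{-1}$ and $(D\phi)^{-1}V_i(\phi)$.

The drift $b$ is unbounded, and we deal with it in two ways. First, take $\vartheta\in C_c^\infty(\R^n)$ equal to $1$ on $\ball(0,4)$. For $R\ge1$ the fields
\begin{equation}\label{trunc}
V_0=R^{-1}\vartheta(\cdot/R)\,b,\qquad V_i=\sigma_i\quad(i\ge1)
\end{equation}
stay in a bounded subset of $C_b^\infty$. In $\ball(0,4R)$ equation \eqref{sde} coincides with the {\em truncated equation} $dY=V(Y)d\bX$, where $\bX$ is the lift of $(Rt,B_t)$, and
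\begin{equation}\label{normX}
\|\bX\|_\Delta\le C(R|\Delta|+\|\bB\|_\Delta).
\end{equation}
Second, let $\psi_r$, $r\ge s$, be the flow of $dy=\sigma(y)d\bx$ issued at time $s$. The solutions of $dy=b(y)dr+\sigma(y)(d\bx+dh)$ are given by the Doss--Sussmann formula
\begin{equation}\label{ds}
y_r=\psi_r(Z_r),\qquad\dot Z_r=D\psi_r(Z_r)^{-1}\big(b(y_r)+\sigma(y_r)\dot h_r\big).
\end{equation}
In particular they do not explode; see \cite{RS17}.\bigskip

Our results can now be stated. Let $\nu$ be the law of any stationary solution. Under Hypotheses \ref{h1} and \ref{h2}(a) it has a density $\rho\in C^\infty(\R^n)$, and
\begin{equation}\label{upper}
|\partial^\gamma\rho(y)|\le C_\gamma\,e^{-c|y|^{q_-}}\quad\mbox{for every multi--index }\gamma.
\end{equation}
Under Hypothesis \ref{h2}(b), moreover,
\begin{equation}\label{lower}
\rho(y)\ge c\,e^{-C|y|^{q_+}}.
\end{equation}
Thus the Gaussian upper bound holds for $H\ge1/2$, and the Gaussian lower bound for $H\le1/2$. In the other cases they may fail. Consider the elliptic equation
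\begin{equation}\label{example}
dY_t=-Y_t\,dt+\cos(Y_t)\,dB^1_t+\sin(Y_t)\,dB^2_t,
\end{equation}
whose solution is an Ornstein--Uhlenbeck process when $H=1/2$. We shall see that, for every $H\in(1/4,1)$, its stationary density satisfies
\begin{equation}\label{two}
c\,e^{-C|y|^{1+2H}}\le\rho(y)\le C\,e^{-c|y|^{1+2H}}.
\end{equation}
For $H\le1/2$ this is true of every equation which fulfills Hypotheses \ref{h1} and \ref{h2}(c). We do not treat the fourth question of \cite{LPS23}, on the dependence of $\rho$ on a parameter.

For a deterministic initial point and bounded coefficients, smoothness of the density was proved in \cite{BH07,HP13,CHLT15}, and density bounds in \cite{BNOT16,BKT16,GOT22}. One cannot simply integrate those results against $\nu$, because $Y_0$ is correlated with the future increments of $B$. The closest to our smoothness statement is \cite{HP13}, where the Malliavin matrix is estimated conditionally on the past, for $H>1/3$, in order to obtain a strong Feller property. For $H<1/2$, Boedihardjo and Geng \cite{BG24} showed that the tail of certain rough line integrals over $[0,1]$ cannot decay with an exponent larger than $1+2H$. The lower bound in \eqref{two} is pointwise and attains this exponent.

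Several ideas in the proofs are borrowed. Integration by parts through Girsanov's formula is due to Bismut \cite{Bi81}. Working on a short final interval which depends on the frequency comes from \cite{FP10}, and localizing the Fourier transform from \cite{DM11}. The reduction of H\"ormander's condition to a property of iterated integrals is that of Kusuoka and Stroock \cite{KS85}, used for fractional noise in \cite{BOZ16}. Positivity by means of a submersive control goes back to \cite{BL91}.\medskip

Section 2 expresses $\nu$ in terms of a controlled equation and computes the cost of the controls. From this identity we derive \eqref{upper} and \eqref{lower} in Section 3. Section 4 contains the proof of \eqref{two} and the optimality of the exponents.

\section{An identity relating $\nu$ and the controlled equation}

From now on Hypothesis \ref{h1} is in force and $Y$ is a stationary solution with law $\nu$. For $0\le s<t$ set
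$$
\kappa_{s,t}(u)=c_H'\big[(u-s)_+^{1/2-H}-(u-t)_+^{1/2-H}\big].
$$
This function belongs to $L^2(\R)$ and vanishes for $u\le s$. The integral $\int_s^r(r-u)^{H-1/2}(u-s)^{1/2-H}du$ is a constant multiple of $r-s$, so we can choose $c_H'$ in such a way that
\begin{equation}\label{ramp}
c_H\int_\R(r-u)_+^{H-1/2}\kappa_{s,t}(u)\,du=(r-s)_+-(r-t)_+,\quad r\ge0.
\end{equation}

Take deterministic times $0=s_0<\dots<s_J$ and bounded $\mathcal F_{s_j}$--measurable vectors $w_j\in\R^m$. We call {\em control} the path $h$ which starts from $0$, is affine with increment $w_j$ on $[s_j,s_{j+1}]$, and is constant after $s_J$. To it we attach
$$
v_h=\sum_{j<J}\frac{\kappa_{s_j,s_{j+1}}}{s_{j+1}-s_j}\,w_j,\qquad
\mathcal E_h=\exp\Big(-\int_0^\infty\langle v_h,dW\rangle-\frac12\|v_h\|_{L^2}^2\Big),
$$
and the solution $Y^h$ of
$$
dY^h_t=b(Y^h_t)\,dt+\sigma(Y^h_t)(d\bB_t+dh_t),\quad Y^h_0=Y_0.
$$

\begin{Proposition}\label{pid}
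Let $h$ be a control. Then $\mathcal E_h\P$ is a probability under which $(Y_0,T_h\bB)$ has the law that $(Y_0,\bB)$ has under $\P$. Consequently, for $t\ge0$ and every bounded Borel function $\varphi$,
\begin{equation}\label{id}
\int_{\R^n}\varphi\,d\nu=\E\big[\varphi(Y^h_t)\,\mathcal E_h\big].
\end{equation}
\end{Proposition}

\begin{proof}
The process $v_h$ is progressively measurable and $\|v_h\|_{L^2}$ is bounded. By Girsanov's theorem, $\mathcal E_h\P$ is a probability equivalent to $\P$, equal to it on $\mathcal F_0$, under which $W_t+\int_0^{t\vee0}v_h\,du$ is an $(\mathcal F_t)$--Wiener process. By \eqref{ramp}, formula \eqref{mvn} turns this process into $B+h$. The piecewise linear interpolations of $h$ converge to $h$ in total variation. Hence the canonical lift of $B+h$ is $T_h\bB$, by Proposition \ref{pgauss}(i) and the continuity of translations. Finally, $Y^h_t$ is obtained from $(Y_0,T_h\bB)$ by the same measurable map which gives $Y_t$ from $(Y_0,\bB)$.
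\end{proof}

The two exponents $2$ and $1+2H$ enter through the cost of a control.

\begin{Lemma}\label{lcost}
Suppose that $s_j=j\tau$ and $|w_j|\le M$. Then
\begin{equation}\label{cost1}
\|v_h\|_{L^2}^2\le CM^2\tau^{-2H}J^{\max(1,2-2H)}.
\end{equation}
If the $w_j$ are divided into consecutive groups of $L$ terms, each with sum zero, then
\begin{equation}\label{cost2}
\|v_h\|_{L^2}^2\le C_LM^2\tau^{-2H}J.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\kappa_{r,s}+\kappa_{s,t}=\kappa_{r,t}$ and, by scaling, $\|\kappa_{s,t}\|^2_{L^2}=C(t-s)^{2-2H}$. Polarization gives
$$
\|v_h\|^2_{L^2}=C\tau^{-2H}\sum_{i,j<J}\langle w_i,w_j\rangle\,r(i-j),
$$
where $2r(l)=|l+1|^{2-2H}-2|l|^{2-2H}+|l-1|^{2-2H}$. Now $|r(l)|\le C(1+|l|)^{-2H}$, and $r(l)=0$ for $l\ne0$ when $H=1/2$. This proves \eqref{cost1}.

In the second case, for $i$ in the $a$--th group and $j$ in the $a'$--th one, we may replace $r(i-j)$ by $r(i-j)-r(L(a-a'))$ without changing the sum. This difference is at most $C_L(1+|a-a'|)^{-1-2H}$ in absolute value, and \eqref{cost2} follows.
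\end{proof}

\section{The main results}

\subsection{Smoothness and the upper bound}

Two lemmas prepare the proof. The first one is an a priori estimate of a familiar type; compare \cite{RS17,Du22}.

\begin{Lemma}\label{ltail}
There is $c>0$ such that $\int\exp(c|y|^{q_-})\,\nu(dy)<\infty$.
\end{Lemma}

\begin{proof}
Let $U(x)=(1+|x|^2)^{1/2}$. On an interval $[s,t]$ with $\|\bB\|_{[s,t]}\le\eps$ we use \eqref{ds} with $h=0$. By \eqref{smooth}, for small $\eps$,
$$
|\psi_r(x)-x|+|D\psi_r(x)^{-1}-I|\le C\eps.
$$
Since $b$ is Lipschitz, $|\dot Z-b(Z)|\le C\eps\,U(Z)$. We fix $\eps$ so small that Hypothesis \ref{h1} yields $\frac d{dr}U(Z)\le C-\frac\omega2U(Z)$. Then $U(Y_t)\le e^{-\omega(t-s)/2}U(Y_s)+C$. By iteration, on an arbitrary interval,
\begin{equation}\label{lyap}
U(Y_t)\le e^{-\omega(t-s)/2}U(Y_s)+C\mathcal N_\eps[s,t].
\end{equation}
Apply this on the intervals $[-j-1,-j]$. As $e^{-\omega j/2}U(Y_{-j})\to0$ in probability, we get
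$$
U(Y_0)\le C\sum_{j\ge0}e^{-\omega j/2}\mathcal N_\eps[-j-1,-j].
$$
The variables $\mathcal N_\eps[-j-1,-j]$ have the same law. Jensen's inequality for the convex function $x\mapsto\exp(cx^{q_-})$ and Proposition \ref{pgauss}(ii) complete the proof.
\end{proof}

The second lemma concerns the noise alone. Let $\hat\bB^I_{s,t}$ be the iterated integrals of $(t,B_t)$, the letter $0$ standing for time. We say that events $A_N$ are {\em overwhelming} if $\P(A_N^c)=O(N^{-r})$ for every $r$.

\begin{Lemma}\label{lblock}
Fix $k\in\N$. Let $A_N$ be the event that, for some $j\in\{0,\dots,N-1\}$,
$$
\sup_{0\le u\le1}\Big|\sum_{|I|\le k}a_I\hat\bB^I_{j,j+u}\Big|\ge\frac{|a|}N\quad\mbox{for all real vectors }a=(a_I)_{|I|\le k}.
$$
Then the $A_N$ are overwhelming.
\end{Lemma}

\begin{proof}
Let $d_k$ be the number of words of length at most $k$, and let $G_j$ be the Gram matrix in $L^2(0,1)$ of the $d_k$ functions $u\mapsto\hat\bB^I_{j,j+u}$. The sequence $(G_j)_{j\in\mathbb Z}$ is stationary. By Proposition \ref{pgauss}(i), the entries of $G_j$ and its determinant lie in a fixed finite sum of Wiener chaoses. On such a sum all the $L^r$ norms, $r<\infty$, are equivalent.\medskip

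{\it Step 1}. The number $\mu=\E\det G_0$ is positive.\medskip

We first construct a piecewise linear path $h$ on $[0,1]$ for which the corresponding determinant is positive. This means that the signatures $S(u)$ of $(t,h_t)_{t\le u}$, $0\le u\le1$, span the tensor algebra of $\R^{m+1}$ truncated at level $k$. The signatures of piecewise linear paths of duration at most $1/d_k$ are the products
$$
e^{s_1f_1}\cdots e^{s_lf_l},\qquad f_i\in\{1\}\times\R^m,\quad s_i\ge0,\quad\sum s_i\le1/d_k.
$$
Their span contains the mixed derivatives $f_1\cdots f_l$ at $s=0$, so it is the whole algebra. Since $S(u)$ is invertible, whenever $\{S(u'):u'\le u\}$ spans a proper subspace we can increase its dimension by prolonging $h$ for a time at most $1/d_k$. Fewer than $d_k$ prolongations give the required path.

Suppose now that $\det G_0=0$ almost surely. By Proposition \ref{pid} the determinant also vanishes for the path $B+lh$, $l\in\N$. Multiplying a path by a constant multiplies the determinant by a power of that constant. So it vanishes for $l^{-1}B+h$ and, in the limit, for $h$. This is a contradiction.\medskip

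{\it Step 2}. For $j\ge1$ we have $|{\rm Cov}(\det G_{-1},\det G_j)|\le Cj^{H-1}$.\medskip

The maximal correlation between square integrable functions of two jointly Gaussian families is attained on linear functions \cite[Chapter 10]{Ja97}. Hence it is enough to consider $\zeta=\int_j^{j+1}\langle f,dB\rangle$, with $f$ a step function and $\E\zeta^2=1$, and to show that $\E[\zeta|\mathcal F_0]$ has variance at most $Cj^{2H-2}$. By \eqref{mvn} this variance equals
$$
c_H^2\Big(H-\frac12\Big)^2\int_{-\infty}^0\Big|\int_j^{j+1}f(t)(t-u)^{H-3/2}dt\Big|^2du.
$$
For $s\in[j,j+1)$, \eqref{ramp} gives $\int_s^{j+1}f\,dt=\E[\zeta\int\kappa_{s,j+1}dW]$, which is bounded by a constant. After an integration by parts, the inner integral above is therefore at most $C(j-u)^{H-3/2}$. The claim follows.\medskip

{\it Step 3}. End of the proof.\medskip

By Step 2 the variance of $N^{-1}\sum_{j<N}\det G_j$ is at most $CN^{H-1}$. By the equivalence of norms and Markov's inequality, the events
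$$
\max_{j<N}\det G_j\ge\mu/2,\qquad\max_{j<N}\|G_j\|^{d_k-1}\le N
$$
are overwhelming. When both occur, the least eigenvalue of some $G_j$ is at least $\mu/(2N)$, which exceeds $N^{-2}$ for large $N$.
\end{proof}

\begin{Theorem}\label{tup}
Under Hypotheses \ref{h1} and \ref{h2}(a), $\nu$ has a density $\rho\in C^\infty(\R^n)$. For every multi--index $\gamma$ there are $C_\gamma,a_\gamma$ such that
\begin{equation}\label{local}
|\partial^\gamma\rho(y)|\le C_\gamma(1+|y|)^{a_\gamma}\,\nu(\ball(y,1))^{1/2},\quad y\in\R^n.
\end{equation}
In particular \eqref{upper} holds.
\end{Theorem}

\begin{proof}
Let $\chi$ be smooth, supported in $\ball(0,1)$, equal to $1$ near $0$, with $0\le\chi\le1$. Given $y$, put $R=1+|y|$ and
$$
F(\xi)=\int\chi(x-y)\,e^{{\rm i}\langle\xi,x\rangle}\,\nu(dx).
$$
Let $k_0$ be the largest length of a word in the spanning set. For $\xi\ne0$ put $\eta=\xi/|\xi|$ and $N=\lfloor|\xi|^{1/(23k_0)}\rfloor$. In Steps 1--3 we suppose that $N\ge R^2$ and that $N$ exceeds a large constant, and we set
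$$
\tau=N^{-1},\qquad\theta=N^{-9k_0},\qquad\lambda=N^{-20k_0}.
$$
No constant below depends on $y$ or $\xi$.\medskip

{\it Step 1}. Averaging over controls.\medskip

Divide $[0,\tau]$ into cells of length $\theta$. To each cell and each $i\in\{1,\dots,m\}$ associate the path whose $i$--th component increases linearly from $0$ to $1$ on that cell, and which is otherwise constant. Call these paths $g_1,\dots,g_d$, where $d=mN^{9k_0-1}$. For $z\in[-\lambda,\lambda]^d$ let $Y^z,v_z,\mathcal E_z$ correspond to the control $\sum_jz_jg_j$. Note that
\begin{equation}\label{sizes}
d\lambda\le mN^{-11k_0},\qquad\|v_z\|_{L^2}\le Cd\lambda\theta^{-1}\le C.
\end{equation}
Take a smooth probability density $\beta$ supported in $(-1,1)$ and put $\beta_\lambda(z)=\prod_j\lambda^{-1}\beta(z_j/\lambda)$. Averaging \eqref{id}, we find
\begin{equation}\label{average}
F(\xi)=\E\int\chi(Y^z_\tau-y)\,e^{{\rm i}\langle\xi,Y^z_\tau\rangle}\,\mathcal E_z\,\beta_\lambda(z)\,dz.
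\end{equation}

Let $\Omega_N$ be the event on which the following three properties hold:
\begin{itemize}
\item $\Lambda\le N^{1/p-1/4}$;
\item $|\int\langle v_{g_j},dW\rangle|\le\theta^{-1}$ for all $j\le d$;
\item the event $A_N$ of Lemma \ref{lblock}, with $k=4k_0$, occurs for the fractional Brownian motion $t\mapsto N^{2H}B_{t/N^2}$.
\end{itemize}
The integrals in the second line are Gaussian with standard deviation $C\theta^{-H}$. So the $\Omega_N$ are overwhelming. By \eqref{sizes} we have $\E\mathcal E_z^2\le C$, and the contribution of $\Omega_N^c$ to \eqref{average} is $O(N^{-r})$ for every $r$.

We argue from here on at a fixed point of $\Omega_N$. By \eqref{normX} and $R^2\le N$,
\begin{equation}\label{quarter}
\|\bX\|_\Delta\le C|\Delta|^{1/4},\quad\Delta\subset[0,\tau].
\end{equation}
By \eqref{smooth} and \eqref{sizes}, every solution of the truncated equation with one of our controls moves by at most $1$ during $[0,\tau]$. Let $\Psi(z)$ be the value at $\tau$ of the one issued from $Y_0$. If either $\Psi(z)$ or $Y^z_\tau$ belongs to $\ball(y,1)$, the corresponding trajectory stays in $\ball(0,2R)$, and the two trajectories coincide. We may thus replace $Y^z_\tau$ by $\Psi(z)$ in \eqref{average}. We may also suppose $|Y_0|\le R+1$, since otherwise the integrand vanishes. Then $Y$ itself stays in $\ball(0,3R)$ on $[0,\tau]$.\medskip

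{\it Step 2}. There is $j\le d$ such that
\begin{equation}\label{nonstat}
|\partial_{z_j}\langle\eta,\Psi(z)\rangle|\ge N^{-2k_0}\quad\mbox{for all }z\in[-\lambda,\lambda]^d.
\end{equation}

Let $\phi$ be the flow of the truncated equation and put
$$
f_i(t)=\langle\eta,D\phi_{t,\tau}(Y_t)\sigma_i(Y_t)\rangle,\quad0\le t\le\tau,\quad1\le i\le m.
$$
Let $[s,s+N^{-2}]\subset[0,\tau]$ be the interval provided by $A_N$, and let $\eta'=D\phi_{s,\tau}(Y_s)^*\eta$. By \eqref{smooth}, $1/2\le|\eta'|\le2$. For $t\ge s$ we have $f_i(t)=\langle\eta',D\phi_{s,t}(Y_s)^{-1}\sigma_i(Y_t)\rangle$. We apply \eqref{taylor} with $k=4k_0$. The powers of $R$ in $V_{[Ii]}(Y_s)$ and in $\bX^I$ cancel, and \eqref{quarter} gives, for $s\le t\le s+N^{-2}$,
$$
f_i(t)=\sum_{|I|\le4k_0}\langle\eta',\sigma_{[Ii]}(Y_s)\rangle\,\hat\bB^I_{s,t}+O(N^{-2k_0-1/2}).
$$
By Hypothesis \ref{h2}(a) there are $i\ge1$ and a word $I$ with $|I|\le k_0-1$ such that $|\langle\eta',\sigma_{[Ii]}(Y_s)\rangle|\ge c$. Rescaling the interval to length one multiplies this coefficient by at least $N^{-2|I|}$. The definition of $A_N$ now gives
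$$
\sup_t|f_i(t)|\ge cN^{-2k_0+1}-CN^{-2k_0-1/2}\ge3N^{-2k_0}.
$$
By \eqref{taylor} with $k=0$, the oscillation of $f_i$ on a cell is at most $C\theta^{1/4}\le N^{-2k_0}$. So the mean of $f_i$ over some cell is at least $2N^{-2k_0}$ in absolute value. By \eqref{duhamel} this mean is $\partial_{z_j}\langle\eta,\Psi\rangle(0)$ for some $j$. On the cube, this derivative varies by at most $Cd\lambda\le N^{-2k_0}$. This proves \eqref{nonstat}.\medskip

{\it Step 3}. Integration by parts.\medskip

Keep all the variables but $z_j$ fixed. By \eqref{sizes} and the definition of $\Omega_N$, the function $\log\mathcal E_z$ is a quadratic polynomial which is bounded on the cube. Its first two derivatives in $z_j$ are $O(\theta^{-1})$ and $O(\theta^{-2})$. Together with \eqref{smooth}, this shows that the $l$--th derivative of
$$
z_j\mapsto\chi(\Psi(z)-y)\,\mathcal E_z\,\beta(z_j/\lambda)
$$
is bounded by $C_l\lambda^{-l}$. By \eqref{smooth} and \eqref{nonstat}, the $l$--th derivative of $1/\partial_{z_j}\langle\eta,\Psi\rangle$ is bounded by $C_lN^{2k_0(l+1)}\le C_lN^{2k_0}\lambda^{-l}$. After $r$ integrations by parts in $z_j$, the inner integral in \eqref{average} is therefore at most
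$$
C_r\big(N^{2k_0}\lambda^{-1}|\xi|^{-1}\big)^r\le C_rN^{-r}.
$$
This bound does not depend on the point of $\Omega_N$. With Step 1 it yields $|F(\xi)|\le C_rN^{-r}$ for every $r$.\medskip

{\it Step 4}. Fourier inversion.\medskip

The frequencies excluded so far satisfy $|\xi|\le CR^{46k_0}$, and $|F|\le1$. Consequently
$$
|F(\xi)|\le C_lR^{46k_0l}(1+|\xi|)^{-l},\quad\xi\in\R^n,\ l\in\N.
$$
Hence $\chi(\cdot-y)\nu$ has a smooth density for every $y$, and so has $\nu$. We also have $|F|\le\nu(\ball(y,1))$. Take the geometric mean of the two bounds, with $l=2(|\gamma|+n+1)$, and integrate it against $|\xi|^{|\gamma|}$. This gives \eqref{local}, and \eqref{upper} follows from Lemma \ref{ltail}.
\end{proof}

\subsection{The lower bound}

We shall steer the solution to a distant point by many short moves. For $w=(w_1,\dots,w_L)\in(\R^m)^L$ set
$$
\Gamma(x,w)=e^{\sigma w_L}\circ\dots\circ e^{\sigma w_1}(x),
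$$
where $e^{\sigma w_l}$ is the time one map of the vector field $\sigma(\cdot)w_l$.

\begin{Lemma}\label{lmove}
Under Hypothesis \ref{h2}(b) there are $L\in\N$, $M\ge1$ and $\delta\in(0,1)$ such that the following holds for every $a\in\R^n$.
\begin{enumerate}
\item[(i)] There is $w^a$ with $|w^a|\le M$ and $\Gamma(a,w^a)=a$, such that $D_w\Gamma(a,w^a)$ has a right inverse of norm at most $M$.
\item[(ii)] For every $a'\in\ball(a,\delta)$ there is a continuous map $f:\ball(a,\delta)\to\ball(w^a,1)$ with $\Gamma(x,f(x))=a'$.
\end{enumerate}
Under Hypothesis \ref{h2}(c) one can require in addition that $f_1+\dots+f_L=0$.
\end{Lemma}

\begin{proof}
When the brackets of a family of vector fields span at every point, some composition of $n$ of their flows, started from a given point, has rank $n$ with respect to the $n$ times \cite{Kr74}. This gives $w_1,\dots,w_n$ at which the corresponding map $\Gamma(a,\cdot)$ is a submersion. Take $L=2n$ and
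$$
w=(w_1,\dots,w_n,-w_n,\dots,-w_1).
$$
Then $\Gamma(\cdot,w)$ is the identity and $D_w\Gamma(a,w)$ is onto.

Suppose that no $M$ works in (i), and let $a_l$ be a point where $M=l$ fails. Along a subsequence, $\sigma(a_l+\cdot)$ converges locally uniformly with all its derivatives, and the limit still satisfies Hypothesis \ref{h2}(b). Choose $w$ as above for the limit fields at the origin. Then $\Gamma(a_l,w)=a_l$, and $D_w\Gamma(a_l,w)$ converges to a surjective map. This is a contradiction, so (i) holds.

The first two derivatives of $\Gamma$ are bounded on $\R^n\times\ball(0,M+1)$. Hence the implicit function theorem gives (ii), with $\delta$ independent of $a$.

Under Hypothesis \ref{h2}(c), consider the fields $(\sigma_i,e_i)$ on $\R^n\times\R^m$, where $(e_i)$ is the canonical basis of $\R^m$. Their brackets of length at least two are the $(\sigma_{[I]},0)$, so these fields satisfy Hypothesis \ref{h2}(b). Starting from $(x,0)$, their flows lead to $(\Gamma(x,w),\sum_lw_l)$. It suffices to apply what we have proved at the points $(a,0)$ and $(a',0)$.
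\end{proof}

\begin{Theorem}\label{tlow}
Under Hypotheses \ref{h1} and \ref{h2}(b) the lower bound \eqref{lower} holds for all $y\in\R^n$. Under Hypothesis \ref{h2}(c) it holds with $1+2H$ in place of $q_+$.
\end{Theorem}

\begin{proof}
Take $L,M,\delta$ from Lemma \ref{lmove} and a point $x_0$ in the support of $\nu$. Put $c_0=\frac14\nu(\ball(x_0,\delta))$. We shall choose a small $\eps>0$ and then a large $R_0\ge1+|x_0|$, both independent of $y$. Set
$$
R=R_0+|y|,\qquad J=\lceil R/\delta\rceil,\qquad\tau=\eps/R,\qquad t_j=jL\tau,
$$
and let $x_0,x_1,\dots,x_J=y$ be equally spaced on a segment. Then $|x_j|\le R$ and $|x_{j+1}-x_j|\le\delta$. Moreover $T:=t_{J+1}\le3L\eps/\delta\le1$ for small $\eps$. In Steps 1 and 2 the constants $C$ do not depend on $\eps$ or $R_0$.\medskip

{\it Step 1}. Construction of the controls.\medskip

For $j<J$ let $f^j$ be the map of Lemma \ref{lmove}(ii) for $a=x_j$, $a'=x_{j+1}$, extended by zero outside $\ball(x_j,\delta)$. Given $z\in(\R^m)^L$ with $|z|\le1$, we define recursively a control with mesh $\tau$, and write again $Y^z,v_z,\mathcal E_z$ for the objects attached to it. Its $L$ increments on $[t_j,t_{j+1}]$ are the components of $f^j(Y^z_{t_j})$ if $j<J$, and those of $w^y+z$ if $j=J$. Up to time $t_J$ neither the control nor $Y^z$ depends on $z$.

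For large $R_0$ the event
$$
\Omega_1=\{|Y_0-x_0|\le\delta\}\cap\{\Lambda(L\tau)^{1/p}\le\eps\}
$$
has probability at least $2c_0$. On it, \eqref{normX} gives $\|\bX\|_{[t_j,t_{j+1}]}\le C\eps$. We apply Proposition \ref{pdet}(i) to the truncated equation on each of these intervals, where $\Psi^0=\Gamma$. During one interval a trajectory moves by a bounded amount. So if it starts in $\ball(x_j,\delta)$ and $R_0$ is large, it stays in $\ball(0,4R)$ and is not affected by the truncation. By induction, for small $\eps$,
\begin{equation}\label{track}
|Y^z_{t_j}-x_j|\le C\eps\le\delta\quad\mbox{on }\Omega_1,\quad j=1,\dots,J.
\end{equation}

{\it Step 2}. There are $c,r'>0$ such that, on $\Omega_1$, for every Borel set $A\subset\ball(y,r')$,
\begin{equation}\label{cover}
\int_{|z|\le1}{\bf 1}_A(Y^z_T)\,dz\ge c|A|.
\end{equation}

Put $\Theta(z)=Y^z_T$ and $P=D_w\Gamma(y,w^y)$. By \eqref{smooth} and \eqref{track},
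$$
|\Theta(0)-y|\le C\eps,\qquad|D\Theta(z)-P|\le C(\eps+|z|),\qquad|D\Theta(z)|\le C.
$$
The restriction of $P$ to $(\ker P)^\perp$ has an inverse of norm at most $M$. Choose $r\le1/2$ such that $|D\Theta-P|\le1/(2M)$ on $\ball(0,2r)$ whenever $\eps\le r$. For $z''\in\ker P$ with $|z''|\le r$, the contraction principle shows that the image of
$$
\{z'\in(\ker P)^\perp:|z'|\le r\}\ni z'\mapsto\Theta(z'+z'')
$$
contains $\ball(\Theta(z''),r/(2M))$. If $r'$ and $\eps$ are small enough, this ball contains $\ball(y,r')$ for all $|z''|\le r'$. The above map is Lipschitz with constant $C$, so the preimage of $A$ has measure at least $C^{-n}|A|$. Integration in $z''$ gives \eqref{cover}. We now fix $\eps$ and $R_0$.\medskip

{\it Step 3}. The Girsanov density.\medskip

Both $J$ and $1/\tau$ are bounded by constant multiples of $R$. By \eqref{cost1}, $\|v_z\|_{L^2}^2\le CR^q$ with $q=2H+\max(1,2-2H)=q_+$. Under Hypothesis \ref{h2}(c), the first $J$ groups of increments have sum zero, and the last group contributes at most $C\tau^{-H}$ to the norm. By \eqref{cost2} we may then take $q=1+2H$.

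The integral $\int\langle v_z,dW\rangle$ is an affine function of $z$, which varies in a space of fixed dimension. Therefore
$$
\E\sup_{|z|\le1}\Big|\int\langle v_z,dW\rangle\Big|^2\le CR^q.
$$
By Chebyshev's inequality there is an event $\Omega_2\subset\Omega_1$ with $\P(\Omega_2)\ge c_0$, on which $\mathcal E_z\ge e^{-CR^q}$ for all $|z|\le1$. We integrate \eqref{id} in $z$ and use \eqref{cover}. For $A\subset\ball(y,r')$ this gives
$$
\nu(A)\int_{|z|\le1}dz=\E\int_{|z|\le1}{\bf 1}_A(Y^z_T)\,\mathcal E_z\,dz\ge c\,e^{-CR^q}|A|.
$$
Since $\rho$ is continuous by Theorem \ref{tup}, we conclude that $\rho(y)\ge c\,e^{-C(R_0+|y|)^q}$.
\end{proof}

\section{Consequences of Theorems \ref{tup} and \ref{tlow}}

For $H\le1/2$ we have $q_-=1+2H$, so the two theorems match under the strongest of our conditions.

\begin{Corollary}\label{crough}
If $H\in(1/4,1/2]$ and Hypotheses \ref{h1} and \ref{h2}(c) hold, then $\rho$ satisfies \eqref{two}.
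\end{Corollary}

For $H>1/2$ the tails can instead be lighter than Gaussian. This happens when no constant forcing can carry the solution far, so that the noise has to turn many times. We prove it for scalar equations.

\begin{Proposition}\label{plight}
Let $H>1/2$ and $n=1$, and assume Hypotheses \ref{h1} and \ref{h2}(b). Suppose that there are $\ell_0,\ell_1>0$ such that, for every $u\in\R^m$, every closed interval of length $\ell_1$ contains a closed interval of length $\ell_0$ on which $\sigma(\cdot)u\le0$. Then $\rho$ satisfies \eqref{two}.
\end{Proposition}

\begin{proof}
Here $q_+=1+2H$, so the lower bound is given by Theorem \ref{tlow}. The assumptions are also satisfied by the equation for $-Y$. In view of \eqref{local}, it is enough to prove that for large $R$
\begin{equation}\label{goal}
\nu([2R,\infty))\le C\exp(-cR^{1+2H}).
\end{equation}
Put $T=R^{2/(1-H)}$ and $\lambda=c_1R^{H+1/2}$, where $c_1\in(0,1)$ will be chosen at the end.\medskip

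{\it Step 1}. Decomposition of the noise.\medskip

Fix $\alpha\in(1/2,H)$. Let $\mathcal A$ be the set of paths $x$ on $[0,T]$ such that $|x_t-x_s|\le R^{\alpha/2}|t-s|^\alpha$ whenever $|t-s|\le1$. For large $R$ we have $\P(B\in\mathcal A)\ge1/2$. By the Gaussian isoperimetric inequality \cite{Bo75}, outside an event of probability at most $e^{-\lambda^2/2}$ we can write $B=x+h$ on $[0,T]$, where $x\in\mathcal A$ and $h$ has Cameron--Martin norm at most $\lambda$. By Lemma \ref{ltail}, outside an event of probability at most $Ce^{-cR^4}$ we have $|Y_0|\le R^2$. We shall show that these two properties imply $Y_T<2R$, which gives \eqref{goal}.

For an interval $\Delta$ put
$$
[\dot h]_\Delta^2=\int_\Delta\int_\Delta\frac{|\dot h_t-\dot h_s|^2}{|t-s|^{2H}}\,ds\,dt.
$$
By \eqref{mvn}, $\dot h$ is a constant multiple of the fractional integral of order $H-1/2$ of a function whose norm in $L^2(\R)$ is at most $\lambda$. Plancherel's identity and the Hardy--Littlewood--Sobolev inequality give
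\begin{equation}\label{cm}
[\dot h]_{[0,T]}+\|\dot h\|_{L^{1/(1-H)}(0,T)}\le C\lambda.
\end{equation}
If $u$ is the mean of $\dot h$ over $\Delta$, the fractional Sobolev inequality \cite[Section 6]{DPV12} gives
\begin{equation}\label{sob}
\|\dot h-u\|_{L^{1/(1-H)}(\Delta)}\le C[\dot h]_\Delta.
\end{equation}
The two sides scale in the same way, so $C$ does not depend on $\Delta$.\medskip

{\it Step 2}. Let $u\in\R^m$. If $Y\ge R$ and $\sigma(Y)u\le0$ on $[s,t]\subset[0,T]$, then
\begin{equation}\label{barrier}
Y_t-Y_s+\frac\omega8R(t-s)\le\frac{\ell_0}2+C\int_s^t|\dot h-u|\,dr.
\end{equation}

Divide $[s,t]$ into at most $1+R(t-s)$ intervals of length at most $1/R$. On each of them we use \eqref{ds}, with the flow $\psi$ driven by $x$. By \eqref{smooth}, $\psi$ is within $CR^{-\alpha/2}$ of the identity in $C^1$. In particular $1/2\le1/\psi'\le2$. For large $R$ we have $b\le-\omega R/2$ on $[R,\infty)$, and by assumption $\sigma(Y)\dot h\le C|\dot h-u|$. Thus $\dot Z\le-\omega R/4+C|\dot h-u|$. Summing over the intervals,
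$$
Y_t-Y_s\le CR^{-\alpha/2}\big(1+R(t-s)\big)-\frac\omega4R(t-s)+C\int_s^t|\dot h-u|\,dr.
$$
For large $R$ this implies \eqref{barrier}, with constants independent of $u$.\medskip

{\it Step 3}. Counting the crossings.\medskip

Suppose that $Y_T\ge2R$. If $Y\ge R$ on all of $[0,T]$, then \eqref{barrier} with $u=0$, \eqref{cm} and H\"older's inequality give
$$
\frac\omega8RT\le R^2+\ell_0+C\lambda T^H\le R^2+\ell_0+CR^{-1/2}T.
$$
This is false for large $R$, because $T\ge R^4$. So there is a last time $s_0<T$ at which $Y=R$. For $1\le j\le R/\ell_1$ let $s_j$ be the first time after $s_0$ at which $Y=R+j\ell_1$, and put $\Delta_j=[s_{j-1},s_j]$.

Let $u$ be the mean of $\dot h$ over $\Delta_j$. Choose an interval $[a,a+\ell_0]\subset[Y_{s_{j-1}},Y_{s_j}]$ on which $\sigma(\cdot)u\le0$. During some $[s,t]\subset\Delta_j$ the solution goes from $a$ to $a+\ell_0$ without leaving this interval. By \eqref{barrier}, H\"older's inequality and \eqref{sob},
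$$
\frac{\ell_0}2+\frac\omega8R(t-s)\le C(t-s)^H[\dot h]_{\Delta_j}.
$$
The left hand side is at least $c(R(t-s))^H$. Therefore $[\dot h]_{\Delta_j}\ge cR^H$. As the $\Delta_j$ have disjoint interiors, \eqref{cm} yields
$$
cR^{2H}\lfloor R/\ell_1\rfloor\le\sum_j[\dot h]^2_{\Delta_j}\le C\lambda^2=Cc_1^2R^{1+2H}.
$$
For $c_1$ small enough this is impossible.
\end{proof}

\subsection{Optimality of the exponents}

\begin{Theorem}\label{tex}
For every $H\in(1/4,1)$, the density of any stationary solution of \eqref{example} satisfies \eqref{two}. Even for uniformly elliptic equations, $q_-$ cannot be increased in \eqref{upper} and $q_+$ cannot be decreased in \eqref{lower}.
\end{Theorem}

\begin{proof}
For \eqref{example} we have $[\sigma_1,\sigma_2]=\cos^2+\sin^2=1$. So Hypothesis \ref{h2}(c) holds, and Corollary \ref{crough} settles the case $H\le1/2$. For $H>1/2$ we apply Proposition \ref{plight} with $\ell_0=\pi$ and $\ell_1=3\pi$. On the other hand, $dY=-Y\,dt+dB$ has a Gaussian stationary law. Thus, for each $H$, both exponents $2$ and $1+2H$ occur.
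\end{proof}

\begin{Remark}\em
The failure of the Gaussian bounds is not due to $m$ being larger than $n$. Write $Y^1$ for the unknown in \eqref{example} and add the equation
$$
dY^2_t=-Y^2_t\,dt-\sin(Y^1_t)\,dB^1_t+\cos(Y^1_t)\,dB^2_t.
$$
Now $\sigma$ is a $2\times2$ rotation matrix, and the first marginal of the stationary law satisfies \eqref{two}. Integrating in the second variable, we see that the density has no Gaussian upper bound for $H<1/2$ and no Gaussian lower bound for $H>1/2$.
\end{Remark}

\appendix

\section{Existence of a stationary solution}

\begin{Proposition}
Under Hypothesis \ref{h1}, equation \eqref{sde} has a stationary solution on some filtered probability space.
\end{Proposition}

\begin{proof}
We use the Krylov--Bogoliubov argument. Let $\upsilon$ be uniform on $[0,1]$ and independent of $W$. Let $Y^{(j)}$ vanish up to time $-j\upsilon$ and solve \eqref{sde} afterwards. Inequality \eqref{lyap} holds for every solution, so $\sup_{j,t}\E|Y^{(j)}_t|<\infty$. Hence the laws of $(W,(Y^{(j)}_r)_{r\in\mathbb Q})$ are tight. Let $(W,(Y_r)_{r\in\mathbb Q})$ be distributed according to a limit point.

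Since the law of $W$ does not depend on $j$, expectations converge along the subsequence for all bounded functions which are measurable in $W$ and continuous in the other variables. If $\phi$ is the flow of \eqref{sde}, this applies to $1\wedge|y_{r'}-\phi_{r,r'}(y_r)|$ for rational $r<r'$. We obtain $Y_{r'}=\phi_{r,r'}(Y_r)$ almost surely. Thus $Y$ extends to a continuous solution on $\R$.

Let $\mathcal F_t$ be the completed $\sigma$--field generated by the increments of $W$ before $t$ and by the $Y_r$ with rational $r\le t$. The increments of $W$ after $t$ are independent of $\mathcal F_t$, because independence is preserved by weak limits. By continuity $Y$ is adapted. Finally, as $B$ has stationary increments, the laws of $Y^{(j)}_r$ and $Y^{(j)}_{r'}$ differ by at most $2|r-r'|/j$ in total variation. So the law of $Y_t$ is the same for all rational $t$, and then for all real $t$.
\end{proof}

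\begin{thebibliography}{99}

\bibitem{BH07} F. Baudoin and M. Hairer, {\it A version of H\"ormander's theorem for the fractional Brownian motion}, Probab. Theory Related Fields {\bf 139}, 2007.

\bibitem{BNOT16} F. Baudoin, E. Nualart, C. Ouyang and S. Tindel, {\it On probability laws of solutions to differential systems driven by a fractional Brownian motion}, Ann. Probab. {\bf 44}, 2016.

\bibitem{BOZ16} F. Baudoin, C. Ouyang and X. Zhang, {\it Smoothing effect of rough differential equations driven by fractional Brownian motions}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 52}, 2016.

\bibitem{BL91} G. Ben Arous and R. L\'eandre, {\it D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II)}, Probab. Theory Related Fields {\bf 90}, 1991.

\bibitem{BKT16} M. Besal\'u, A. Kohatsu-Higa and S. Tindel, {\it Gaussian-type lower bounds for the density of solutions of SDEs driven by fractional Brownian motions}, Ann. Probab. {\bf 44}, 2016.

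\bibitem{Bi81} J.-M. Bismut, {\it Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions}, Z. Wahrsch. Verw. Gebiete {\bf 56}, 1981.

\bibitem{BG24} H. Boedihardjo and X. Geng, {\it On the lack of Gaussian tail for rough line integrals along fractional Brownian paths}, Probab. Theory Related Fields {\bf 188}, 2024.

\bibitem{Bo75} C. Borell, {\it The Brunn--Minkowski inequality in Gauss space}, Invent. Math. {\bf 30}, 1975.

\bibitem{CHLT15} T. Cass, M. Hairer, C. Litterer and S. Tindel, {\it Smoothness of the density for solutions to Gaussian rough differential equations}, Ann. Probab. {\bf 43}, 2015.

\bibitem{CLL13} T. Cass, C. Litterer and T. Lyons, {\it Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. {\bf 41}, 2013.

\bibitem{DM11} S. De Marco, {\it Smoothness and asymptotic estimates of densities for SDEs with locally smooth coefficients and applications to square root-type diffusions}, Ann. Appl. Probab. {\bf 21}, 2011.

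\bibitem{DPT19} A. Deya, F. Panloup and S. Tindel, {\it Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise}, Ann. Probab. {\bf 47}, 2019.

\bibitem{DPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, {\it Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. {\bf 136}, 2012.

\bibitem{Du22} L. H. Duc, {\it Random attractors for dissipative systems with rough noises}, Discrete Contin. Dyn. Syst. {\bf 42}, 2022.

\bibitem{FP10} N. Fournier and J. Printems, {\it Absolute continuity for some one-dimensional processes}, Bernoulli {\bf 16}, 2010.

\bibitem{FGGR16} P. K. Friz, B. Gess, A. Gulisashvili and S. Riedel, {\it The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory}, Ann. Probab. {\bf 44}, 2016.

\bibitem{FV10} P. K. Friz and N. B. Victoir, {\it Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

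\bibitem{GOT22} X. Geng, C. Ouyang and S. Tindel, {\it Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case}, Ann. Probab. {\bf 50}, 2022.

\bibitem{Ha05} M. Hairer, {\it Ergodicity of stochastic differential equations driven by fractional Brownian motion}, Ann. Probab. {\bf 33}, 2005.

\bibitem{HO07} M. Hairer and A. Ohashi, {\it Ergodic theory for SDEs with extrinsic memory}, Ann. Probab. {\bf 35}, 2007.

\bibitem{HP13} M. Hairer and N. S. Pillai, {\it Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths}, Ann. Probab. {\bf 41}, 2013.

\bibitem{Ja97} S. Janson, {\it Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{Kr74} A. J. Krener, {\it A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control {\bf 12}, 1974.

\bibitem{KS85} S. Kusuoka and D. Stroock, {\it Applications of the Malliavin calculus, Part II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 32}, 1985.

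\bibitem{LPS23} X.-M. Li, F. Panloup and J. Sieber, {\it On the (non)stationary density of fractional-driven stochastic differential equations}, Ann. Probab. {\bf 51}, 2023; arXiv:2204.06329.

\bibitem{RS17} S. Riedel and M. Scheutzow, {\it Rough differential equations with unbounded drift term}, J. Differential Equations {\bf 262}, 2017.

\end{thebibliography}

\end{document}
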